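\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\D}{\Delta}
\newcommand{\hd}{\widehat\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\dq}{\mathrm{dist}_q}
\numberwithin{equation}{section}

\begin{document}

\title[Fourier truncations by separation]
{Convergence of Fourier truncations \\ by a separation argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 58B32; Secondary 46L87, 58B34}
\keywords{Fourier truncation, compact quantum group, ergodic action,
Lip-norm, quantum Gromov-Hausdorff distance}

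\begin{abstract}
We give a short proof of Rieffel's theorem that the Fourier truncations
of an ergodic action of a coamenable compact matrix quantum group
converge for quantum Gromov-Hausdorff distance. The proof uses no
approximation of the counit and no Fej\'er-type operator. It consists
of a compactness argument and one application of the Hahn-Banach
theorem. It shows at the same time that the induced seminorm is a
Lip-norm, and it applies to every regular invariant Lip-norm.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The trigonometric polynomials of degree at most $n$ form an operator
system, studied by Connes and van Suijlekom in \cite{CvS}. These systems
converge to the circle as metric spaces \cite{vS}. Rieffel \cite{R23}
extended this to actions of quantum groups, with the following result.

\begin{theorem}[Informal statement of Theorems \ref{main} and \ref{general}]
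Suppose that a coamenable compact matrix quantum group $(\cA,\D)$ acts
ergodically on a unital C*-algebra $\cB$, and that $\cB$ carries a
regular invariant Lip-norm. Then the Fourier truncations $\cB_n$, with
the restricted Lip-norms, converge to $\cB$ for quantum Gromov-Hausdorff
distance.
\end{theorem}

Theorem \ref{main} is the main theorem of \cite{R23} (theorem 6.1 there),
in which the Lip-norm is induced from one on $\cA$. Theorem \ref{general}
treats all regular invariant Lip-norms, as in the introduction of that
paper.

The proof in \cite{R23} follows section 8 of Li's paper \cite{Li}, and
goes back to theorem 8.2 of \cite{R04}. One approximates the counit $\ep$,
uniformly on the Lipschitz ball, by a convex combination of vector states.
One shows, using the modular automorphism, that this combination has finite
Fourier support. Convolution with it is then shown to be uniformly close
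to the identity. That the induced seminorm is a Lip-norm is a separate
input, theorem 1.4 of \cite{Li}. Later work on related truncations and
smoothings \cite{GvS, Le, CGH} also proceeds by approximating the counit.

Our observation is that much less is needed. To show that an element $b$
is close to a convex set, it suffices to defeat each separating functional
$\psi$ individually. The pair $(b,\psi)$ determines a single self-adjoint
$a\in\cA$ with $\ep(a)=0$, and $\psi$ is defeated by any unit vector $x$
for which $\langle x,ax\rangle<\delta$. Such a vector exists simply because
$a\geq\delta 1$ is false. Its vector state need not be close to $\ep$.
This argument, Proposition \ref{key}, replaces propositions 4.7, 4.8 and
5.2 of \cite{R23}. It also shows that the induced seminorm is a Lip-norm,
so we do not assume Li's theorem.

The idea of convolving with vector states from the coordinate algebra is
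taken from \cite{Li, R23}. Lemma \ref{support} is a form of proposition 2.2
of \cite{R23}, with Frobenius reciprocity in place of the modular
automorphism (compare lemma 5.2 of \cite{AK}). Lemma \ref{bridge} is a case
of proposition 8.5 of \cite{R04}. We include proofs of both. Our covering
argument is that of Dini's theorem. Separation is also the standard way to
prove that convex combinations of vector states are dense in the state
space \cite[theorem 4.3.9]{KR}; here it is applied directly in $\cB$.
Besides elementary functional analysis, we use only the structure theory
and the compactness criterion recalled in the next two sections.

\section{Preliminaries about compact quantum groups and actions}

Throughout, $(\cA,\D)$ is a coamenable compact matrix quantum group with
Haar state $h$. By coamenability \cite{BMT}, the counit $\ep$ is a state of
$\cA$, and $\cA$ acts faithfully on $L^2(\cA,h)$, where
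$\langle x,y\rangle=h(x^*y)$. Each $x\in\cA$ with $h(x^*x)=1$ gives a state
$\nu_x(a)=\langle x,ax\rangle$.

Let $\hd$ be the set of classes of irreducible unitary corepresentations.
For $\g\in\hd$ let $\g^c$ be its conjugate, and let $\cA^\g$ be the
finite-dimensional span of its coefficients. The $\cA^\g$'s are mutually
orthogonal, and $\cA^\g\cA^{\beta'}$ lies in the sum of the $\cA^\beta$'s
with $\beta\subseteq\g\otimes\beta'$. Frobenius reciprocity says that
$\beta\subseteq\g\otimes\beta'$ exactly if
$\g\subseteq\beta\otimes(\beta')^c$. See chapters 1 and 2 of \cite{NT}.

We fix an ergodic action $\alpha$ on a unital C*-algebra $\cB$. Thus
$\alpha:\cB\to\cB\otimes\cA$ is an injective unital $*$-homomorphism with
$(\alpha\otimes I)\alpha=(I\otimes\D)\alpha$, the span of
$\alpha(\cB)(1\otimes\cA)$ is dense, and only scalars satisfy
$\alpha(b)=b\otimes1$. The isotypic components $\cB^\g$ have dense span,
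and satisfy $(\cB^\g)^*=\cB^{\g^c}$ and
$\alpha(\cB^\g)\subseteq\cB^\g\otimes\cA^\g$ \cite{Po}. They are
finite-dimensional \cite{Bo}.

Fix a faithful finite-dimensional unitary corepresentation that is
self-conjugate and contains the trivial one. Let $S^n\subseteq\hd$ consist
of the irreducible constituents of its $n$-th tensor power. These finite
sets are closed under conjugation and increase to $\hd$. Put
\[
\cA_n=\bigoplus_{\g\in S^n}\cA^\g,\qquad
\cB_n=\bigoplus_{\g\in S^n}\cB^\g .
\]
Their unions are dense in $\cA$ and $\cB$. The finite-dimensional operator
systems $\cB_n$ are the \emph{Fourier truncations} of $\cB$.

For a state $\mu$ of $\cA$, a bounded functional $\psi$ on $\cB$, and
$b\in\cB$, write
\[
\mu*b=(I\otimes\mu)\alpha(b),\qquad b*\psi=(\psi\otimes I)\alpha(b).
\]
For $a\in\cA$ write $\mu*a=R_\mu(a)$, where $R_\mu=(I\otimes\mu)\D$. The
action equation gives $\alpha(\mu*b)=(I\otimes R_\mu)\alpha(b)$, and hence
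\begin{equation}\label{rules}
(\mu*b)*\psi=\mu*(b*\psi),\qquad \ep*b=b,\qquad h*b=\omega(b)1
\end{equation}
for a certain state $\omega$ of $\cB$. For the first identity apply
$\psi\otimes I$. For the second use $R_\ep=I$ and injectivity of $\alpha$.
For the third use $R_h=h(\cdot)1$ and ergodicity.

Now set
\[
a_{b,\psi}=\psi(b)1-b*\psi\ \in\ \cA .
\]
This element is self-adjoint when $b$ is self-adjoint and $\psi$ is
Hermitian. Since $\mu(b*\psi)=\psi(\mu*b)$, every state $\mu$ of $\cA$
satisfies
\begin{equation}\label{dual}
\mu(a_{b,\psi})=\psi(b-\mu*b).
\end{equation}
In particular $\ep(a_{b,\psi})=0$.

\begin{lemma}\label{support}
If $x$ is a unit vector in $\cA_m$, then $\nu_x*b\in\cB_{2m}$ for all
$b\in\cB$.
\end{lemma}

\begin{proof}
If $\langle x,ax\rangle\neq0$ for some $a\in\cA^\g$, then by orthogonality
$\beta\subseteq\g\otimes\beta'$ for some $\beta,\beta'\in S^m$. Then
$\g\subseteq\beta\otimes(\beta')^c$, so $\g\in S^{2m}$. Thus the continuous
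map $b\mapsto\nu_x*b$, which preserves each $\cB^\g$, vanishes on those
with $\g\notin S^{2m}$. So its range lies in the closed subspace $\cB_{2m}$.
\end{proof}

\section{Quantum metrics}

Let $L$ be a lower semi-continuous seminorm on an operator system $\cC$,
with values in $[0,\infty]$. Assume that $L$ is finite on a dense subspace,
that $L(c^*)=L(c)$, and that $L(1)=0$. It is a \emph{Lip-norm} if it
vanishes only on scalars and
\[
d^L(\phi,\phi')=\sup\{|\phi(c)-\phi'(c)|:L(c)\leq1\}
\]
metrizes the weak-$*$ topology of the state space $S(\cC)$. Put
$K_L=\{c=c^*:L(c)\leq1\}$. We use the standard Arzel\`a-Ascoli criterion
\cite[theorem 1.8]{R98}: for any fixed $\sigma\in S(\cC)$,
\begin{equation}\label{crit}
L\text{ is a Lip-norm}\iff K_L\cap\ker\sigma\text{ is totally bounded.}
\end{equation}
(Boundedness of this set already forces $L$ to vanish only on scalars.)
Recall that a bounded set is totally bounded if, for each $\delta>0$, it
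lies within $\delta$ of some finite-dimensional subspace.

Given Lip-norms on $\cC$ and $\cD$, a Lip-norm $M$ on $\cC\oplus\cD$ is
\emph{admissible} if its domain is the sum of their domains and they are
its quotient seminorms. As in \cite{R04, KK}, the quotients are taken on
self-adjoint parts. The quantum Gromov-Hausdorff distance $\dq(\cC,\cD)$ is
the infimum, over admissible $M$, of the Hausdorff distance for $d^M$
between $S(\cC)$ and $S(\cD)$.

\begin{lemma}\label{bridge}
Let $L$ be a Lip-norm on $\cB$ that is finite on $\cB_n$. If every point of
$K_L$ is within $\delta>0$ of a point of $K_L\cap\cB_n$, then
$\dq(\cB_n,\cB)\leq\delta$ for the restricted Lip-norm.
\end{lemma}

\begin{proof}
The restriction is a Lip-norm by \eqref{crit}. On $\cB\oplus\cB_n$ put
\[
M(b,c)=\max\{L(b),\ L(c),\ \delta^{-1}\|b-c\|\}.
\]
If $(b,c)\in K_M$ and $\omega(b)=0$, then $b$ lies in the totally bounded
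set $K_L\cap\ker\omega$, and so $c$ lies in a fixed bounded subset of
$\cB_n$. Thus $M$ is a Lip-norm by \eqref{crit}. Its quotient on $\cB_n$ is
$L$ because $M(c,c)=L(c)$. Its quotient on $\cB$ is $L$ by the hypothesis
and scaling (take $c=b$ if $L(b)=0$). Finally, each state of $\cB$ is within
$d^M$-distance $\delta$ of its restriction to $\cB_n$, and each state of
$\cB_n$ is such a restriction.
\end{proof}

Following \cite{Li}, a seminorm $L$ on $\cB$ is \emph{regular} if it is
finite on every $\cB^\g$. It is \emph{$\alpha$-invariant} if
$L(\mu*b)\leq L(b)$ for all self-adjoint $b$ and all $\mu\in S(\cA)$. For
the action $\D$ of $\cA$ on itself the latter property is called
\emph{right invariance}.

\section{The main theorem: convergence by separation}

The following proposition is the heart of the proof.

\begin{proposition}\label{key}
Let $L$ be an $\alpha$-invariant seminorm on $\cB$. Let $T$ be a compact set
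of self-adjoint elements of $\ker\ep$ that contains $a_{b,\psi}$ for all
$b\in K_L$ and all Hermitian $\psi$ of norm $1$. Then for each $\delta>0$
there is an $m$ such that every point of $K_L$ is at distance less than
$\delta$ from $K_L\cap\cB_{2m}$.
\end{proposition}

\begin{proof}
No $a\in T$ satisfies $a\geq\delta1$, since $\ep$ is a state and
$\ep(a)=0$. As $\cA$ acts faithfully on $L^2(\cA,h)$, the open sets
$\{a:\nu_x(a)<\delta\}$ therefore cover $T$ when $x$ ranges over the unit
vectors of the dense subspace $\bigcup_m\cA_m$. Finitely many of them
suffice. Choose $m$ so that $\cA_m$ contains the corresponding vectors.

Suppose that $b\in K_L$ is at distance at least $\delta$ from the convex
set $K_L\cap\cB_{2m}$. By the Hahn-Banach theorem there is a Hermitian
$\psi$ of norm $1$ with $\psi(b-c)\geq\delta$ for all $c$ in that set.
Choose a unit vector $x\in\cA_m$ with $\nu_x(a_{b,\psi})<\delta$. Then
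$c=\nu_x*b$ lies in $K_L$ by invariance, and in $\cB_{2m}$ by Lemma
\ref{support}. But $\psi(b-c)=\nu_x(a_{b,\psi})<\delta$ by \eqref{dual},
a contradiction.
\end{proof}

\begin{theorem}\label{main}
Let $\alpha$ be an ergodic action of a coamenable compact matrix quantum
group $(\cA,\D)$ on a unital C*-algebra $\cB$, and let $L^\cA$ be a regular
right-invariant Lip-norm on $\cA$. Then
\[
L(b)=\sup_{\phi\in S(\cB)}L^\cA(b*\phi)
\]
is a regular $\alpha$-invariant Lip-norm on $\cB$. When each $\cB_n$ is
given the restriction of $L$, we have $\dq(\cB_n,\cB)\to0$ as $n\to\infty$.
\end{theorem}

\begin{proof}
The seminorm $L$ inherits from $L^\cA$ lower semi-continuity and the
identities $L(b^*)=L(b)$ and $L(1)=0$. It is $\alpha$-invariant by the first
identity in \eqref{rules}. It is regular, because for $b\in\cB^\g$ we have
a finite sum $\alpha(b)=\sum b_j\otimes a_j$ with $a_j\in\cA^\g$, so that
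$L(b)\leq\sum\|b_j\|L^\cA(a_j)$.

The set $T=K_{L^\cA}\cap\ker\ep$ is closed, and so is compact by
\eqref{crit}. A Hermitian functional $\psi$ of norm $1$ on $\cB$ has a
Jordan decomposition $t\phi-(1-t)\phi'$, with $\phi,\phi'$ states and
$0\leq t\leq1$. Hence $L^\cA(a_{b,\psi})=L^\cA(b*\psi)\leq L(b)$, and so
$a_{b,\psi}\in T$ for $b\in K_L$. Proposition \ref{key} now shows that, for
each $\delta>0$ and all large $n$, every point of $K_L$ is within $\delta$
of a point of $K_L\cap\cB_n$.

For $b\in K_L\cap\ker\omega$, equation \eqref{dual} with $\mu=h$ reads
$\psi(b)=h(a_{b,\psi})$. Thus $\|b\|\leq\max_{a\in T}\|a\|$. So
$K_L\cap\ker\omega$ is bounded, and by the previous paragraph it is totally
bounded. Therefore $L$ is a Lip-norm, and Lemma \ref{bridge} gives
$\dq(\cB_n,\cB)\leq\delta$ for all large $n$.
\end{proof}

This completes the proof of Rieffel's theorem. The same proposition covers
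Lip-norms that are not induced from $\cA$.

\begin{theorem}\label{general}
The convergence $\dq(\cB_n,\cB)\to0$ holds for every regular
$\alpha$-invariant Lip-norm $L$ on $\cB$.
\end{theorem}

\begin{proof}
By Proposition \ref{key} and Lemma \ref{bridge}, it suffices to show that
the elements $a_{b,\psi}$, for $b\in K_L$ and $\|\psi\|=1$, form a totally
bounded set. The linear map $b\mapsto a_{b,\psi}$ has norm at most $2$,
kills the scalars, and carries $\cB_n$ into $\cA_n$. So we may restrict $b$
to $K_L\cap\ker\omega$. This set is totally bounded, so for each $\delta>0$
it lies within $\delta$ of some $\cB_n$. The elements $a_{b,\psi}$ are then
bounded and lie within $2\delta$ of the finite-dimensional space $\cA_n$.
\end{proof}

We remark that the last sentence of the proof of Lemma \ref{bridge} remains
true for unital completely positive maps into matrix algebras, by Arveson's
extension theorem (compare proposition 5.19 of \cite{Le}). So both theorems
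also hold for Kerr's complete Gromov-Hausdorff distance \cite{Ke}, as was
anticipated in \cite{R23}.

\section{An example}

Although it constructs no approximating operator, the proof gives an
estimate. In the setting of Theorem \ref{main}, let $\lambda_m(a)$ be the
least eigenvalue of the compression of $a\in T$ to
$\cA_m\subseteq L^2(\cA,h)$. The second paragraph of the proof of
Proposition \ref{key} applies whenever $\lambda_m<\delta$ on $T$. Hence
\[
\dq(\cB_n,\cB)\leq\sup_{a\in T}\lambda_m(a)\qquad\text{for } n\geq2m .
\]

\begin{example}
Let $\cA=\cB=C(S^1)$, with the Lipschitz seminorm for arc length, and let
$\cA_m$ consist of the trigonometric polynomials of degree at most $m$. Each
$a\in T$ satisfies $a(z)\leq\frac\pi2|z-1|$, so
$\nu_x(a)\leq\frac\pi2\,\nu_x(|z-1|^2)^{1/2}$. The compression of
$|z-1|^2=2-z-\bar z$ to $\cA_m$ is a tridiagonal matrix of size $2m+1$,
with least eigenvalue $4\sin^2\frac{\pi}{4m+4}$. Therefore
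\[
\dq(\cB_{2m},\cB)\leq\pi\sin\frac{\pi}{4m+4}.
\]
This is the classical rate of Jackson's theorem, and the minimizing vector
gives the Fej\'er-Korovkin kernel.
\end{example}

\begin{thebibliography}{99}

\bibitem{AK} A. Austad and D. Kyed, \emph{Quantum metrics from length
functions on quantum groups}, arXiv:2503.01501.

\bibitem{BMT} E. B\'edos, G. J. Murphy and L. Tuset, \emph{Co-amenability
of compact quantum groups}, J. Geom. Phys. \textbf{40} (2001), 130--153.

\bibitem{Bo} F. P. Boca, \emph{Ergodic actions of compact matrix
pseudogroups on C*-algebras}, Ast\'erisque \textbf{232} (1995), 93--109.

\bibitem{CGH} T. Camper, D. Giannakis and G. Hoefer, \emph{Convergence of
spectral smoothings for compact quantum group actions}, arXiv:2609.40189.

\bibitem{CvS} A. Connes and W. D. van Suijlekom, \emph{Spectral truncations
in noncommutative geometry and operator systems}, Comm. Math. Phys.
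\textbf{383} (2021), 2021--2067.

\bibitem{GvS} Y. Gaudillot-Estrada and W. D. van Suijlekom,
\emph{Convergence of spectral truncations for compact metric groups},
arXiv:2310.14733.

\bibitem{KK} J. Kaad and D. Kyed, \emph{The quantum metric structure of
quantum $SU(2)$}, Mem. Eur. Math. Soc. \textbf{18} (2025).

\bibitem{KR} R. V. Kadison and J. R. Ringrose, \emph{Fundamentals of the
theory of operator algebras}, vol.~I, Academic Press, 1983.

\bibitem{Ke} D. Kerr, \emph{Matricial quantum Gromov-Hausdorff distance},
J. Funct. Anal. \textbf{205} (2003), 132--167.

\bibitem{Le} M. Leimbach, \emph{Convergence of Peter-Weyl truncations of
compact quantum groups}, J. Noncommut. Geom., doi:10.4171/JNCG/634;
arXiv:2409.16698.

\bibitem{Li} H. Li, \emph{Compact quantum metric spaces and ergodic actions
of compact quantum groups}, J. Funct. Anal. \textbf{256} (2009), 3368--3408.

\bibitem{NT} S. Neshveyev and L. Tuset, \emph{Compact quantum groups and
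their representation categories}, Cours Sp\'ecialis\'es 20,
Soc. Math. France, 2013.

\bibitem{Po} P. Podle\'s, \emph{Symmetries of quantum spaces. Subgroups and
quotient spaces of quantum $SU(2)$ and $SO(3)$ groups}, Comm. Math. Phys.
\textbf{170} (1995), 1--20.

\bibitem{R98} M. A. Rieffel, \emph{Metrics on states from actions of compact
groups}, Doc. Math. \textbf{3} (1998), 215--229.

\bibitem{R04} M. A. Rieffel, \emph{Gromov-Hausdorff distance for quantum
metric spaces}, Mem. Amer. Math. Soc. \textbf{168} (2004), no.~796, 1--65.

\bibitem{R23} M. A. Rieffel, \emph{Convergence of Fourier truncations for
compact quantum groups and finitely generated groups}, J. Geom. Phys.
\textbf{192} (2023), 104921; arXiv:2210.00387.

\bibitem{vS} W. D. van Suijlekom, \emph{Gromov-Hausdorff convergence of
state spaces for spectral truncations}, J. Geom. Phys. \textbf{162} (2021),
104075.

\end{thebibliography}

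\end{document}
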